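\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\def\GL{{\rm GL}}
\def\11{{\mathbf 1}}
\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cDc{\overline{\mathcal D}}

\begin{document}

\title[Local densities in arbitrary characteristic]{Local densities and tangent cones over local fields of arbitrary characteristic}
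\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a non-archimedean local field of any characteristic, we prove that the image of a semianalytic set under a finite-to-one analytic map has a local density at every point, and that this density can be computed on a tangent cone with integer multiplicities. This extends a theorem of Cluckers, Comte and Loeser from characteristic zero. In characteristic $p$ the sets considered may have fractional dimension, and no resolution of singularities is assumed. Once the multiplicities are averaged, the formula holds for the tangent cone attached to every closed cocompact multiplicative subgroup. We also obtain a local Cauchy-Crofton formula for unramified images, and a closed formula for the density of an analytic variety in terms of its normalized blow-up. An example shows that integrality fails when infinite fibres are allowed.
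\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the volume of a singular set in small balls, over a non-archimedean local field which may have positive characteristic.

The local density of a $d$-dimensional set at a point compares this volume with that of a $d$-dimensional ball of the same radius. For complex analytic sets its existence is due to Lelong \cite{Lelong}. Thie \cite{Thie} computed it on the tangent cone, with multiplicities, and Draper \cite{Draper} identified it with the multiplicity of the local ring. For real subanalytic sets, existence and the tangent cone formula were proved by Kurdyka and Raby \cite{KR}, and Comte \cite{Comte} replaced Draper's theorem by a local Cauchy-Crofton formula.

Cluckers, Comte and Loeser \cite{CCL} carried this theory over to subanalytic sets over a finite extension $K$ of $\QQ_p$. There the normalized volumes converge only along arithmetic progressions, and the density is the mean of the limits. There is one tangent cone for each open subgroup $\Lambda$ of finite index in $K^\times$. The main results of \cite{CCL} are the tangent cone formula for $\Lambda$ small enough (Theorem 3.6.2) and the Cauchy-Crofton formula (Theorem 6.2.1). Forey \cite{F1,F2} proved motivic versions of both for Henselian discretely valued fields of characteristic zero. He also pointed out that the two constructions of multiplicities in \cite{CCL} do not agree, and that the one which counts sheets is the right one. Recently Ratajczak \cite{R1,R2} expressed the motivic density of an isolated singularity over $\CC$ in terms of a resolution which dominates the Nash modification.

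These works rest on cell decomposition or on resolution of singularities. By specialization they reach $\FF_q(\!(t)\!)$ only when the characteristic is large with respect to a formula fixed in advance. In a given characteristic $p$ we know of no earlier proof that the density exists, even for algebraic varieties.

Now let $K$ be any non-archimedean local field. We call a set \emph{admissible} if it is the image of a semianalytic set under a finite-to-one analytic map. In characteristic zero these are exactly the bounded subanalytic sets. Our main result, Theorem \ref{mt}, says that an admissible set has a density at every point, and that its rescalings along a suitable subgroup of $K^\times$ converge to the tangent cone with integer multiplicities. It also gives a tangent cone formula for \emph{every} closed cocompact subgroup $\Lambda$, so the smallness hypothesis of \cite{CCL} disappears. In characteristic $p$ the dimension of an admissible set lies in $\ZZ[1/p]$, and volume means Hausdorff measure. For images under unramified maps, which include all varieties and, in characteristic zero, all admissible sets, we prove the Cauchy-Crofton formula (Theorem \ref{lcc}). For an analytic variety $X$ of pure dimension $d$ with arbitrary singularities, Theorem \ref{formula} gives
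\[
\Theta_d(X(K))(x)=\sum_i\frac{|N_i|}{N_i}\cdot\frac{\vol(E_i)}{\vol(\PP^{d-1})},
\]
where $\sum N_iE_i$ is the exceptional divisor of the normalized blow-up of $x$ and $|\cdot|$ is the absolute value of $K$. This is a counterpart of Ratajczak's formula over local fields which needs no resolution. In characteristic $p$ the components with $p\mid N_i$ contribute nothing.

One would like the theorem for all definable subsets of $\FF_q(\!(t)\!)^n$. Example \ref{AS} shows that the convergence to a cone with integer multiplicities is false in that generality, already for a projection of a hypersurface. We do not know whether the density itself exists for all definable sets. Nor do we prove, in characteristic $p$, that the density of a variety is rational or depends constructibly on the point.

The proof uses the fact that the leading term of the volume only sees the exceptional divisor outside a subset of codimension two, where normalization already makes the situation monomial. A uniform bound on fibres shows that the rest is negligible. The computation in a monomial chart is of the kind familiar from Igusa's work \cite{Igusa}, and the limits we construct are tangent measures in the sense of Preiss \cite{Preiss}. Inseparability is removed in section \ref{sec:ram} by passing to components with respect to a $p$-basis. This is a standard device in the model theory of imperfect fields; see \cite{Anscombe} for its use with existential formulas.

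\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{Admissible sets}
Let $K$ be a non-archimedean local field of characteristic $p\geq0$, with valuation ring $R$, uniformizer $\varpi$ and residue field $\FF_q$. We put $|a|=q^{-\ord a}$, give $K^n$ the maximum norm, and write $B(x,r)$ for the ball $x+\varpi^rR^n$. When $p=0$, a power of $p$ means $1$ and $\ZZ[1/p]$ means $\ZZ$. Let $\cDc$ be the set of closed subgroups of $K^\times$ with compact quotient, and $\cD$ the subset of open ones, which have finite index. The group $P_N$ of $N$th powers is in $\cDc$. It is in $\cD$ if and only if $N\neq0$ in $K$.

Let $Y=\Sp A$ be a $K$-affinoid space. Affinoid algebras are excellent (see \cite[\S1.1]{Conrad}). So if $Y$ is reduced, its regular locus is Zariski open and dense, and its normalization is finite and regular in codimension one. The set $Y(K)$ is compact, and is a $K$-analytic manifold near each regular rational point. By induction on the dimension, $Y(K)$ is a countable union of manifolds of dimension $\leq\dim Y$. A map $f:Y\to\AA^n$, that is, an element of $A^n$, is \emph{unramified} at $y\in Y(K)$ if $df$ is injective on the Zariski tangent space at $y$.

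A subset of $Y(K)$ is \emph{semianalytic} if it is a finite Boolean combination of sets $\{|g|\leq|h|\}$ and $\{g\in\Lambda\}$, with $g,h\in A$ and $\Lambda\in\cD$. A function on $Y(K)$ is \emph{constructible} if it lies in the $\QQ$-algebra generated by the characteristic functions of these sets and the functions $|g|^{\pm1}$ and $\ord g$, extended by zero where $g=0$.

\begin{definition}
Let $X\subset K^n$ and let $\varphi:X\to\QQ$ be bounded. A \emph{presentation} of $(X,\varphi)$ consists of an affinoid space $Y$, a semianalytic set $S\subset Y(K)$ and a map $f:Y\to\AA^n$, such that $f(S)=X$, the fibres of $f_{|S}$ are finite, and $\varphi\circ f$ agrees on $S$ with a constructible function. The pair is \emph{admissible} if it has a presentation, and \emph{unramified} if it has one with $f$ unramified at each point of $S$. We use the same words for $X$ when $\varphi=1$, and we always extend $\varphi$ by zero to $K^n$.
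\end{definition}

Our questions are local, so it does no harm that admissible sets are bounded.

\begin{remark}\label{char0}
Suppose $p=0$. Admissible sets are clearly subanalytic. Conversely, by quantifier elimination \cite{DvdD}, a bounded subanalytic set is described by conditions $t=0$ and $t\in P_N$ on terms $t$ built from restricted power series and the field operations. Partition it according to which subterms take their value in $R$. For each subterm add a variable equal to that value if it lies in $R$, and to its inverse otherwise. The set then becomes an injective image of a semianalytic set. Now let $\varphi$ be a bounded element of the algebra $\cC(X)$ of \cite{CCL}, that is, a polynomial in functions $|g_j|$ and $\ord g_j$ with $g_j$ subanalytic. The same construction, applied to the graph of the $g_j$, shows that $(X,\varphi)$ is admissible. By Proposition \ref{unfold} it is even unramified.
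\end{remark}

\subsection{Measures}\label{meas}
For real $d\geq0$, let $\mu_d$ be the Hausdorff measure on $K^n$ defined by the sums $\sum(\operatorname{diam}E_i)^d$. In the rest of this subsection $d$ is a positive integer. On $K^d$, $\mu_d$ is the Haar measure for which $R^d$ has mass $1$. A $d$-dimensional submanifold of $K^n$ is locally isometric to an open subset of $K^d$ through a coordinate projection, so $\mu_d$ induces on it the canonical measure used in \cite{CCL}. Analytic images of manifolds of dimension $<d$ are null.

For a map $F$ and a function $h$ we put $F_!h(z)=\sum_{F(y)=z}h(y)$. If $F$ is analytic on an open subset of $K^d$, let $J_F$ be the largest absolute value of a $d\times d$ minor of $dF$. For $h\geq0$ one has the area formula
\begin{equation}\label{area}
\int F_!h\,d\mu_d=\int hJ_F\,d\mu_d .
\end{equation}
Where $J_F\neq0$ this is a change of variables. The image of $\{J_F=0\}$ is null in any characteristic. Indeed, a compact part of this set is covered by $O(\varepsilon^{-d})$ balls of radius $\varepsilon$ centred on it, and by Taylor's formula the image of each is covered by $O(\varepsilon^{1-d})$ balls of radius $O(\varepsilon^2)$.

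Call a Borel set \emph{rectifiable} if, up to a null set, it lies in a countable union of $d$-dimensional submanifolds. Two such submanifolds have the same tangent space at almost every common point. So a rectifiable set has, at almost every point $z$, a tangent space $T_z$ in the Grassmannian $G(n,d)$ of $d$-dimensional subspaces. Let $\pi:K^n\to K^d$ be linear, and let $J_\pi(T)$ be the factor by which $\pi$ multiplies $\mu_d$ on $T$. If $\psi$ is nonnegative or integrable, and carried by a rectifiable set, then
\begin{equation}\label{proj}
\int\pi_!\psi\,d\mu_d=\int\psi(z)J_\pi(T_z)\,d\mu_d(z).
\end{equation}
As $\pi$ runs over the coordinate projections, the sets $\{J_\pi=1\}$ are open and closed and cover $G(n,d)$. In particular, a rectifiable set whose coordinate projections are all null is null.

Let $\mu'_d$ be the Hausdorff measure for another ultrametric norm on $K^n$. On each $T\in G(n,d)$ it is a Haar measure $c(T)\mu_d$. For $\varepsilon$ small, a map $\Phi$ with $|\Phi(a)-\Phi(b)-(a-b)|\leq\varepsilon|a-b|$ is an isometry for both norms. Such maps send $T$ to any nearby subspace, and a small piece of the tangent space of a submanifold onto a piece of the submanifold. Hence $c$ is locally constant, and
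\begin{equation}\label{norm}
\mu'_d=c(T_z)\,\mu_d\quad\text{on rectifiable sets.}
\end{equation}

\subsection{A uniform bound on fibres}
More general forms of the next lemma are due to Lipshitz \cite{Lipshitz} and Bartenwerfer \cite{Bar}. We include a proof by the preparation method of \cite{DvdD}.

\begin{lem}\label{bound}
Let $Y$ be affinoid and $f:Y\to\AA^n$. There is an integer $M$ such that each fibre of $f$ contains at most $M$ rational points at which $f$ is unramified.
\end{lem}

\begin{proof}
Let ${}^*\!K$ be a non-principal ultrapower of $K$, with valuation ring ${}^*\!R$. Let $\cA_m$ be the ring of functions on ${}^*\!R^m$ of the form $y\mapsto c\,h(a,y)$, where $c\in{}^*\!K$, $h\in R\langle x,y\rangle$ is a restricted power series, and $a$ is a finite tuple in ${}^*\!R$. We show by induction that $\cA_m$ is Noetherian, starting from $\cA_0={}^*\!K$.

Let $g=h(a,\cdot)$ be nonzero, with $h=\sum h_\alpha(x)y^\alpha$. The ring $R\langle x\rangle$ is Noetherian and $h_\alpha\to0$. So the Artin-Rees lemma gives a finite set $I$ and series $k_\alpha\in R\langle x,y\rangle$ with
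\[
h=\sum_{\alpha\in I}h_\alpha(x)\bigl(y^\alpha+\varpi k_\alpha(x,y)\bigr).
\]
Divide $g$ by an $h_\alpha(a)$, $\alpha\in I$, of largest absolute value. Write each quotient of coefficients as $r+\varpi a'$ with $r\in R$ and $a'\in{}^*\!R$, and treat the $a'$ as new parameters. We may thus assume that $h$ is congruent modulo $\varpi$ to a nonzero polynomial in $y$ alone. After a substitution $y_i\mapsto y_i+y_m^{e_i}$, $i<m$, its leading coefficient in $y_m$ is a nonzero constant. Weierstrass division in $R\langle x,y\rangle$ then shows that $\cA_m/(g)$ is finite over $\cA_{m-1}$. Hence $\cA_m$ is Noetherian.

Embed $Y$ in the unit polydisc of dimension $m$. If the lemma fails, some fibre of $f$ has infinitely many points $b\in{}^*\!R^m$ at which the Jacobian matrix of its equations has rank $m$. Let $J\subset\cA_m$ be the ideal generated by these equations, and $\mathfrak m_b$ the ideal of functions vanishing at $b$. Taylor's formula gives $\mathfrak m_b=J+\mathfrak m_b^2$. By Nakayama's lemma each $\mathfrak m_b$ is a minimal prime over $J$. There are only finitely many such primes, a contradiction.
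\end{proof}

Suppose $\dim Y\leq d$, and let $\pi:K^n\to K^d$ be linear. By \ref{meas}, the rational points in almost every fibre of $\pi f$ are regular points of $Y_{\rm red}$ at which $\pi f$ is unramified. So there is a constant $M_\pi$ with
\begin{equation}\label{Mpi}
(\pi f)_!1\leq M_\pi\quad\text{almost everywhere on }K^d .
\end{equation}
The set $f(Y(K))$ is rectifiable, and it has finite measure by (\ref{proj}) and (\ref{Mpi}).

\section{Local densities}

\subsection{Mean values}
Fix a real number $d>0$. Let $\nu$ be a signed Radon measure on $K^n$. Following \cite[\S2]{CCL}, we say that $\nu$ has a \emph{local density} at $x$ if, for some $e>0$, the sequence
\[
q^{rd}\,\nu(B(x,r)),\qquad r\in\NN,
\]
converges along each residue class modulo $e$. The density $\Theta_d(\nu)(x)$ is then the mean of the $e$ limits. We write $\Theta_d(\varphi)$ for $\Theta_d(\varphi\mu_d)$, and $\Theta_d(X)$ for $\Theta_d(\11_X)$.

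Suppose $\psi$ is locally integrable and invariant under multiplication by an element of order $e>0$. Then the sequence attached to $\psi\mu_d$ and $x=0$ has period $e$. Writing a sphere as the difference of two balls, one finds
\begin{equation}\label{cone}
\Theta_d(\psi)(0)=\frac1{e(1-q^{-d})}\int_{q^{-e}<|\xi|\leq1}\psi(\xi)\,|\xi|^{-d}\,d\mu_d(\xi).
\end{equation}

\subsection{Rescaling}
For $\lambda\in K^\times$ put $\nu_\lambda(E)=|\lambda|^{-d}\nu(\lambda E)$. Thus $(\psi\mu_d)_\lambda=\psi(\lambda\,\cdot)\mu_d$. Convergence of measures means convergence of the mass of every ball. For $\Lambda\in\cDc$, let $\nu^{\Lambda,r}$ be the average of $\nu_\lambda$ over $\{\lambda\in\Lambda;\ 0\leq\ord\lambda<r\}$ for the Haar measure of $\Lambda$.

\begin{lem}\label{resc}
Let $\Lambda_0\in\cDc$ contain some $P_N$, and suppose that $\nu_\lambda$ converges to a Radon measure $\tau$ as $\lambda\to0$ in $\Lambda_0$. Then $\Theta_d(\nu)(0)$ exists and equals $\Theta_d(\tau)(0)$. For every $\Lambda\in\cDc$, the measures $\nu^{\Lambda,r}$ converge as $r\to\infty$ to the average $\tau^\Lambda$ of $\tau_\lambda$ over the compact group $\Lambda/(\Lambda\cap\Lambda_0)$, and $\Theta_d(\tau^\Lambda)(0)=\Theta_d(\nu)(0)$.
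\end{lem}

\begin{proof}
Clearly $\tau_\lambda=\tau$ for $\lambda\in\Lambda_0$. Every $\lambda\in K^\times$ can be written $a\lambda_0$ with $\lambda_0\in\Lambda_0$ and $0\leq\ord a<N$. For a fixed ball $B$ there are only finitely many balls $aB$, and $\nu_\lambda(B)=|a|^{-d}\nu_{\lambda_0}(aB)$. Hence
\[
\nu_\lambda(B)-\tau_\lambda(B)\longrightarrow0\quad\text{as $\lambda\to0$ in $K^\times$.}
\]
Take $B=R^n$ and $\lambda=\varpi^r$. Since $\tau_{\varpi^r}(R^n)$ has period $N$ in $r$, the first assertion follows.

The group $\Lambda\cap\Lambda_0$ contains the $N$th powers of the elements of $\Lambda$, so it is cocompact in $\Lambda$. The continuous function $\lambda\mapsto\tau_\lambda(B)$ is invariant under this group, and so $\nu^{\Lambda,r}(B)\to\tau^\Lambda(B)$. Finally, replacing $\tau$ by $\tau_\lambda$ shifts the periodic sequence $\tau_{\varpi^r}(R^n)$ and does not change its mean. Therefore $\tau^\Lambda$ has the same density as $\tau$.
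\end{proof}

\section{Tangent cones}

\subsection{Cones}\label{cones}
For $X\subset K^n$, $x\in K^n$ and $\Lambda\in\cDc$, let $C_x^\Lambda(X)$ be the set of limits of sequences $\lambda_k(z_k-x)$ with $\lambda_k\in\Lambda$, $z_k\in X$ and $z_k\to x$. For $\Lambda\in\cD$ this is the tangent $\Lambda$-cone of \cite{CCL}. It is closed and stable under $\Lambda$. If a ball $B$ does not meet it, then by compactness $x+\lambda B$ does not meet $X$ for small $\lambda\in\Lambda$.

\subsection{Multiplicities}
We can now state the main result. Its proof occupies sections \ref{sec:ram} and \ref{sec:proof}.

\begin{theorem}\label{mt}
Let $(X,\varphi)$ be admissible, with $X$ infinite. The Hausdorff dimension $d$ of $X$ lies in $\ZZ[1/p]$, and $0<\mu_d(X)<\infty$. Let $x\in K^n$, and put $\nu=\varphi(x+\cdot\,)\mu_d$.
\begin{enumerate}
\item There are a group $\Lambda_0\in\cDc$ containing some $P_N$, and a bounded $\Lambda_0$-invariant function $m$ vanishing outside $C_x^{\Lambda_0}(X)$, such that $\nu_\lambda\to m\mu_d$ as $\lambda\to0$ in $\Lambda_0$. If $\varphi$ takes its values in $\NN$, so does $m$.
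\item The local density of $\varphi$ at $x$ exists, and
\[
\Theta_d(\varphi)(x)=\Theta_d(m)(0).
\]
\item For every $\Lambda\in\cDc$, the measures $\nu^{\Lambda,r}$ converge to a measure $\tau^\Lambda$ carried by $C_x^\Lambda(X)$, and $\Theta_d(\varphi)(x)=\Theta_d(\tau^\Lambda)(0)$.
\item If $(X,\varphi)$ is unramified, which is always so in characteristic zero, then $d$ is an integer and one can take $\Lambda_0\in\cD$. In that case $\tau^\Lambda=m^\Lambda\mu_d$, where $m^\Lambda$ is the mean of the functions $m(\lambda\,\cdot)$ over the finite group $\Lambda/(\Lambda\cap\Lambda_0)$. Thus
\[
\Theta_d(\varphi)(x)=\Theta_d(m^\Lambda)(0)\quad\text{for every }\Lambda\in\cDc .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=0$ and $\varphi=1$, the function $m$ is the number of sheets defined in \cite[\S5.4]{CCL}. There $X$ is cut into graphs $X_j$ of maps with differential of norm $<1$, such that $\Theta_d(X_j)(x)=\Theta_d(C_x^\Lambda(X_j))(0)$ for small $\Lambda$, and one counts the cones $C_x^\Lambda(X_j)$ through a point. Such a graph has measure at most $q^{-rd}$ in any ball $B(z,r)$, so its multiplicity $m_j$ is at most $1$. By (\ref{cone}), the equality of densities forces $m_j=1$ almost everywhere on $C_x^\Lambda(X_j)$.
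\end{remark}

\subsection{Analytic varieties}
Let $X$ be a reduced closed analytic subspace of pure dimension $d\geq1$ of a closed polydisc in $\AA^n$, for instance the part of an algebraic variety lying in that polydisc. Let $x\in X(K)$, and let $\widetilde X$ be the normalization of the blow-up of $X$ at $x$. Write $\sum N_iE_i$ for its exceptional divisor and $\gamma:\widetilde X\to\PP^{n-1}$ for the natural map. Give $\PP^{n-1}(K)$ its $\GL_n(R)$-invariant metric, for which the standard charts $R^{n-1}$ are isometric, and put
\[
\vol(E_i)=\int_{\PP^{n-1}(K)}\#\bigl(E_i(K)\cap\gamma^{-1}(\ell)\bigr)\,d\mu_{d-1}(\ell),
\qquad
\vol(\PP^{d-1})=\frac{1-q^{-d}}{1-q^{-1}}.
\]

\begin{theorem}\label{formula}
With this notation,
\[
\Theta_d(X(K))(x)=\sum_i\frac{|N_i|}{N_i}\cdot\frac{\vol(E_i)}{\vol(\PP^{d-1})}.
\]
The rescalings of $X(K)$ at $x$ converge along $P_N$, where $N$ is the least common multiple of those $N_i$ which are nonzero in $K$.
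\end{theorem}

\subsection{Three examples in positive characteristic}
Here $K=\FF_q(\!(\varpi)\!)$ has characteristic $p>0$.

\begin{example}
Let $X$ be the set of $p$th powers in $R$. It is admissible of dimension $1/p$, and $\mu_{1/p}(X\cap B(0,r))=q^{-\lceil r/p\rceil}$. So $\Theta_{1/p}(X)(0)=\frac1p\sum_{j=0}^{p-1}q^{-j/p}$, which is irrational when $q=p$.
\end{example}

\begin{example}
The curve $X=\{(s^p,s^{p+1});\ s\in R\}$ has equation $y^p=x^{p+1}$, so it is an unramified set. For $\Lambda\in\cD$, its tangent cone at $0$ is $(\Lambda P_p\cup\{0\})\times\{0\}$. These cones do not stabilize as $\Lambda$ shrinks, because the groups $\Lambda P_p$ are open and their intersection $P_p$ is not. Thus the distinguished cones of \cite[Theorem 5.6.1]{CCL} do not exist in characteristic $p$. Each of these cones has positive density, while $\Theta_1(X)(0)=|p|/p=0$ by Theorem \ref{formula}. So $m$ can vanish almost everywhere on a cone of full dimension.
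\end{example}

\begin{example}\label{AS}
Let $H\subset K$ be the image of the additive polynomial
\[
y_0^p-y_0+\varpi y_1^p+\dots+\varpi^{p-1}y_{p-1}^p,
\]
which was studied by Kuhlmann \cite{Kuhlmann}. The group $H$ contains $\varpi R$ and all monomials whose exponent is prime to $p$, and $y^p\equiv y$ modulo $H$ for every $y$. It follows that $H$ consists of the series whose constant term has trace zero in $\FF_p$. Put
\[
X=\{x\in R\setminus\{0\};\ 1/x\in H\}.
\]
The terms $\varpi^iy_i^p$ have distinct orders modulo $p$, so any representation of $1/x$ has $|y_i|\leq|1/x|$. Setting $w_i=xy_i$, we see that $X$ is the projection of the semianalytic set
\[
\Bigl\{(x,w)\in R^{p+1};\ x\neq0,\ x^{p-1}(1+w_0)=\sum_{i=0}^{p-1}\varpi^iw_i^p\Bigr\}.
\]
Let $B$ be a ball not containing $0$. The map $z\mapsto1/(\lambda z)$ sends $B$ onto a ball, and multiplies the measure on $B$ by a constant. For small $\lambda$ the image is stable under translation by $\FF_q$, so $H$ fills exactly the fraction $1/p$ of it. Hence $\11_X(\lambda\,\cdot)\mu_1\to\frac1p\mu_1$ as $\lambda\to0$ in $K^\times$. All the tangent cones of the open set $X$ at $0$ are equal to $K$, but $\Theta_1(X)(0)=1/p$ and the multiplicity is $1/p$. Theorem \ref{mt}\,(1) is therefore false without the finiteness of fibres.
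\end{example}

\section{Removing ramification}\label{sec:ram}

\subsection{Components in a $p$-basis}
For $Q$ a power of $p$, define
\[
\rho_Q:(K^n)^Q\longrightarrow K^n,\qquad(z_0,\dots,z_{Q-1})\longmapsto\sum_{b}\varpi^bz_b^Q,
\]
where powers are taken coordinatewise. This map is an additive bijection, and
\begin{equation}\label{rho}
\rho_Q(\kappa z)=\kappa^Q\rho_Q(z),\qquad|\rho_Q(z)|=\|z\|^Q,
\end{equation}
where $\|z\|=\max_b|\varpi|^{b/Q}|z_b|$. Up to the order of the coordinates, $\rho_Q\circ\rho_{Q'}=\rho_{QQ'}$.

\begin{prop}\label{unfold}
If $(X,\varphi)$ is admissible, then $(\rho_Q^{-1}(X),\varphi\circ\rho_Q)$ is unramified for some power $Q$ of $p$.
\end{prop}

\begin{proof}
Let $(Y,S,f)$ be a presentation, with $Y=\Sp A$. For $y\in S$, let $c(y)$ be the dimension of the kernel of $df$ on the Zariski tangent space at $y$. Let $Y_Q$ be the space of pairs $(y,z)$ with $f(y)=\rho_Q(z)$ and $z$ in a large polydisc. Then $Y_Q(K)\to Y(K)$ is bijective, and $Y_Q$, the inverse image of $S$ and the map $z$ form a presentation of $(\rho_Q^{-1}(X),\varphi\circ\rho_Q)$. The kernel of $dz$ at $(y,z)$ is the kernel of $df$ at $y$. So an unramified pair stays unramified when $Q$ is increased, and we may treat the parts of a finite semianalytic partition of $S$ separately.

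We argue by induction on an upper bound $c$ for $c(y)$ and, for fixed $c$, on $\dim Y$. The case $c=0$ is trivial, so let $c>0$. Passing to a closed subspace does not increase $c(y)$. We may therefore assume that $Y$ is integral, and we may remove from $S$ any proper Zariski closed subset of $Y$.

After such removals, $S$ is empty or is an open set of regular points on which $df$ has its generic rank $r$. We may assume that $S\neq\emptyset$ and $c=\dim Y-r$. After further removals and renumbering, $u=(f_1,\dots,f_r)$ and some $v\in A^c$ are local coordinates at each point of $S$. Then $\partial f/\partial v=0$. If $p=0$, this makes $f$ locally constant along the fibres of $u$, contrary to the finiteness of the fibres of $f_{|S}$. So $p>0$.

Let $L$ be the fraction field of $A$. A Tate algebra is generated over its $p$th powers by $\varpi$ and the variables. So all $K$-derivations of $L$ obey the chain rule for power series, and $d\varpi,du,dv$ generate $\Omega_{L/\FF_p}$. Moreover $A$ embeds in the completed local ring $K[\![u-u_0,v-v_0]\!]$ at a point of $S$, where $\varpi,u,v$ are $p$-independent. Hence they form a $p$-basis of $L$.

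Put $L_Q=L^Q(\varpi,u)$. The Taylor series of an element of $A\cap L_Q$ involves only $Q$th powers of the variables $v-v_0$. As the fibres of $f_{|S}$ are finite, some $f_j$ does not lie in every $L_Q$. Take $Q$ maximal with $f_j\in L_Q$, and write
\[
f_j=\sum_{i,\alpha}\varpi^iu^\alpha a_{i\alpha}^Q,\qquad a_{i\alpha}\in L,
\]
with $i$ and the entries of $\alpha$ between $0$ and $Q-1$. By maximality some $a_{i\alpha}$ is not in $L_p$, which is the common kernel of the $\partial/\partial v_l$. So, by $p$-independence, there is an index $l$ such that
\[
H=\sum_{i,\alpha}\varpi^iu^\alpha\Bigl(\frac{\partial a_{i\alpha}}{\partial v_l}\Bigr)^Q\neq0 .
\]
We may assume that the $a_{i\alpha}$ have a common denominator $D\in A$, and that $D$ and $H$ do not vanish on $S$.

On $Y_Q$ each coordinate of $u$ has the form $\sum_b\varpi^bz_{b,k}^Q$. So there are polynomials $P_{i\alpha b}$ with $\varpi^iu^\alpha=\sum_b\varpi^bP_{i\alpha b}(z)^Q$. Compare the two resulting expansions of $f_j$ at a \emph{rational} point above $S$. Since the $\varpi^b$ are a basis of $K$ over $K^Q$, we get
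\[
z_{b,j}=\sum_{i,\alpha}P_{i\alpha b}(z)\,a_{i\alpha}\qquad(0\leq b<Q).
\]
Multiplied by $D$, these equations define a closed subspace $Y'$ of $Y_Q$ which contains the inverse image of $S$. At a point above $S$, the vector $\partial/\partial v_l$ lies in the kernel of $dz$ on $Y_Q$. It is not tangent to $Y'$. Otherwise $\sum_{i,\alpha}P_{i\alpha b}(z)\,\partial a_{i\alpha}/\partial v_l$ would vanish there for all $b$, and so would $H$. Thus $Y'$ gives a presentation with $c(y)\leq c-1$, and the induction hypothesis applies.
\end{proof}

\section{Proof of Theorems \ref{mt} and \ref{formula}}\label{sec:proof}

\subsection{A first reduction}\label{red}
By translation we take $x=0$. Suppose first that $(X,\varphi)$ has an unramified presentation $(Y,S,f)$. Replace $Y$ by the reduced Zariski closure of $S$, and let $d=\dim Y$. Then $d\geq1$, as $X$ is infinite. A $d$-dimensional component of $Y$ contains a point of $S$ which is regular on $Y$, and at which each of the functions defining $S$ is either nonzero or zero on the whole component. Near such a point $S$ is a $d$-dimensional manifold and $f$ is an immersion. Hence $0<\mu_d(X)<\infty$, and $d$ is the Hausdorff dimension of $X$.

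By Lemma \ref{bound}, the fibres of $f_{|S}$ have at most $M$ points. For $1\leq k\leq M$, let $S_k$ be the set of $k$-tuples of distinct points of $S$ with the same image. It is semianalytic in the $k$-fold fibre product of $Y$ over $\AA^n$. The first projection is unramified on $S_k$, so the Zariski closure of $S_k$ has dimension $\leq d$. Let $f^{(k)}:S_k\to X$ be the obvious map. Since $\sum_{k\geq1}(-1)^{k+1}\binom jk=1$ for $j\geq1$, we have
\[
\varphi=\sum_{k=1}^M\frac{(-1)^{k+1}}{k!}\,f^{(k)}_!\bigl(\varphi\circ f^{(k)}\bigr).
\]
Taking the disjoint union of the Zariski closures, we see that $\varphi$ is one of the functions $\psi$ of the next proposition.

A \emph{test function} is a locally constant, compactly supported function $\chi$ on $K^n\times G(n,d)$. If $\psi$ is carried by a rectifiable set, $\chi\psi$ denotes the function $z\mapsto\chi(z,T_z)\psi(z)$.

\begin{prop}\label{core}
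Let $d\geq1$, let $Y=\Sp A$ have dimension $\leq d$, let $f:Y\to\AA^n$, and let $\psi=f_!\omega$ with $\omega$ bounded and constructible. There are $\Lambda_0\in\cD$ and a bounded $\Lambda_0$-invariant function $m$, carried by a rectifiable set, with the following properties.
\begin{enumerate}
\item[(a)] For every linear map $\pi:K^n\to K^d$ and every test function $\chi$,
\[
\pi_!\bigl(\chi\,\psi(\lambda\,\cdot)\bigr)\longrightarrow\pi_!(\chi m)\quad\text{in $L^1(K^d)$, as $\lambda\to0$ in $\Lambda_0$.}
\]
\item[(b)] One has $\xi\in T_\xi$ for almost all $\xi$ with $m(\xi)\neq0$.
\item[(c)] If $\psi$ takes its values in $\NN$, so does $m$, almost everywhere.
\end{enumerate}
\end{prop}

Its proof takes the next three subsections.

\subsection{Charts along the exceptional divisor}\label{charts}
For $1\leq j\leq n$, let $Y_j$ be the reduced Zariski closure of $\{f_j\neq0\}$ in
\[
\Sp A\langle w_1,\dots,w_n\rangle/(w_j-1,\ f_i-w_if_j\ (1\leq i\leq n)).
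\]
On $Y_j$ put $g=f_j$. Then $f=gw$, and $|w|=1$ on rational points. Where $g\neq0$, the space $Y_j$ is locally isomorphic to $Y_{\rm red}$. So $\dim Y_j\leq d$, and $\{g=0\}$ has dimension $\leq d-1$. Each $y\in Y(K)$ with $f(y)\neq0$ has exactly one lift to the disjoint union of the sets
\[
Y_j^\flat=\{y\in Y_j(K);\ |w_i(y)|<1\text{ for }i<j\}.
\]
By compactness of the $Y_j(K)$ we obtain, for later use,
\begin{equation}\label{small}
C_0^{K^\times}\bigl(f(Y(K))\bigr)\subset\bigcup_jK\cdot w\bigl(\{y\in Y_j(K);\ g(y)=0\}\bigr).
\end{equation}

Proposition \ref{core}\,(a) and (b) are additive in $\psi$, and subspaces of dimension $<d$ affect $\psi$ only on a null set. We may therefore replace $Y$ by the normalization of a $d$-dimensional component of some $Y_j$, and $\omega$ by the pull-back of $\omega\11_{Y_j^\flat}$. So from now on $Y$ is normal and integral of dimension $d$, and $f=gw$ with $g\neq0$ and $w_j=1$. Let $E=\{g=0\}$.

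Let $G\in A$ be the product of $g$ and all the nonzero functions used to define $\omega$. Let $\Lambda_1\in\cD$ be the intersection of the groups used to define $\omega$, or $K^\times$ if there are none. Let $Z$ be the set of points of $E$ at which $Y$ or the reduced hypersurface $\{G=0\}$ is not regular. It is Zariski closed. Since $Y$ is normal,
\[
\dim Z\leq d-2 .
\]
At a point of $E(K)\setminus Z$ the local ring is regular, and the reduced hypersurface is defined by a regular parameter $s$. So every factor of $G$ is a power of $s$ times a unit. Complete $s$ to a system of coordinates $(v,s)$.

In this way we can partition $E(K)\setminus Z$ into countably many compact open sets $V_1,V_2,\dots$ with the following property. Each $V=V_i$ is identified with an open subset of $K^{d-1}$, and has a neighbourhood $U=V\times\varpi^kR$ in $Y(K)$ on which every factor of $G$ is a power of $s$ times a unit of constant order and constant class modulo $\Lambda_1$. The integer $k$ may be increased at will. On $U$ we have
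\[
f(v,s)=s^Nh(v,s),
\]
where $h$ is analytic, $|h|$ is a nonzero constant, and $N\geq1$ is the order of $g$ along a component of $E$. Only finitely many values of $N$ occur. Let $\Lambda_0$ be the intersection of the groups $\{\kappa^N;\ \kappa\in\Lambda_1\}$ over those values which are nonzero in $K$. Then $\Lambda_0\in\cD$.

On $U\setminus\{s=0\}$, the function $\omega$ depends only on $s$. For small $s$ in a given coset of $\Lambda_1$, it is a finite sum $\sum c_{ab}\,q^{a\ord s}(\ord s)^b$ with $a\in\ZZ$ and $b\in\NN$. Since $\omega$ is bounded, only terms with $a<0$ or $a=b=0$ occur. Hence there is a $\Lambda_1$-invariant function $\omega_\infty$ on $K^\times$ such that $\omega(s)-\omega_\infty(s)\to0$ as $s\to0$, and $|\omega_\infty|\leq\sup|\omega|$.

\subsection{Convergence in one chart}
Fix a chart $U$ and let $\psi_U=f_!(\11_U\omega)$. Put $m_V=0$ if $N=0$ in $K$. Otherwise put
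\[
F_0(v,\sigma)=\sigma^Nh(v,0)\quad\text{on }V\times K^\times,\qquad m_V=(F_0)_!\,\omega_\infty .
\]
The function $m_V$ is $\Lambda_0$-invariant, because $F_0(v,\kappa\sigma)=\kappa^NF_0(v,\sigma)$. It satisfies (b), because $\sigma\,\partial F_0/\partial\sigma=NF_0$.

\begin{lem}\label{one}
As $\lambda\to0$ in $\Lambda_0$, $\pi_!(\chi\,\psi_U(\lambda\,\cdot))$ converges to $\pi_!(\chi m_V)$ in $L^1(K^d)$.
\end{lem}

\begin{proof}
As $\chi$ has compact support, only points with $|s|^N\leq C|\lambda|$ contribute, for some constant $C$.

Suppose $N=0$ in $K$. Then $df=s^Ndh$, so $J_f=O(|s|^{Nd})$. By (\ref{area}), the $L^1$ norm of $\pi_!(\chi\,\psi_U(\lambda\,\cdot))$ is at most a constant times
\[
|\lambda|^{-d}\int_{|s|^N\leq C|\lambda|}|s|^{Nd}\,d\mu_1(s)=O(|\lambda|^{1/N}).
\]

Suppose $N\neq0$ in $K$. Write $\lambda=\kappa^N$ with $\kappa\in\Lambda_1$, and substitute $s=\kappa\sigma$. Then $\lambda^{-1}f$ becomes
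\[
F_\kappa(v,\sigma)=\sigma^Nh(v,\kappa\sigma),
\]
and $\sigma$ may be confined to a fixed ball $\Sigma$. The map $F_\kappa$ is analytic in $(v,\sigma,\kappa)$, also at $\kappa=0$, and $\omega(\kappa\sigma)\to\omega_\infty(\sigma)$ uniformly on $\Sigma\setminus\{0\}$. Almost everywhere, the function we study equals
\[
(\pi F_\kappa)_!\bigl(\chi(F_\kappa,\operatorname{im}dF_\kappa)\cdot\omega(\kappa\sigma)\bigr).
\]

Consider a point with $\sigma\neq0$ at which $d(\pi F_0)$ is invertible. By the ultrametric inverse function theorem, every small ball $W$ around it has the following property. For all small $\kappa$, including $\kappa=0$, the map $\pi F_\kappa$ is injective on $W$ and its image does not depend on $\kappa$. We may also assume that $\omega_\infty$ and $\chi(F_\kappa,\operatorname{im}dF_\kappa)$ are constant on $W$ and independent of small $\kappa$. The contribution of $W$ then converges uniformly to its contribution to $\pi_!(\chi m_V)$.

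Given $\varepsilon>0$, choose finitely many disjoint balls of this kind whose complement $W'$ in $V\times\Sigma$ satisfies $\int_{W'}J_{\pi F_0}\,d\mu_d<\varepsilon$. The same inequality holds for $\pi F_\kappa$ when $\kappa$ is small, by uniform convergence. By (\ref{area}), the contributions of $W'$ to the function and to its claimed limit have $L^1$ norm $O(\varepsilon)$.
\end{proof}

\subsection{Proof of Proposition \ref{core}}
Let $m_i=m_{V_i}$, and let $m_i^+$ be the same function formed with $1$ in place of $\omega$. Given $l$, we may take the charts $U_1,\dots,U_l$ disjoint. Apply Lemma \ref{one} with $\omega=1$ and $\chi$ the characteristic function of a large ball. With (\ref{Mpi}) this gives $\pi_!(m_1^++\dots+m_l^+)\leq M_\pi$ almost everywhere. So $m^+=\sum_im_i^+$ satisfies
\begin{equation}\label{mplus}
\pi_!m^+\leq M_\pi\quad\text{almost everywhere, for every }\pi.
\end{equation}
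Using the coordinate projections, we see that $m^+$ is bounded outside a null set. Since $|m_i|\leq\sup|\omega|\cdot m_i^+$, the sum $m=\sum_im_i$ is defined almost everywhere and bounded. It is $\Lambda_0$-invariant and satisfies (b). By dominated convergence, $\pi_!(\chi\sum_{i>l}m_i)\to0$ in $L^1$ as $l\to\infty$.

To prove (a) it remains to bound the contribution of the compact set $U'=Y(K)\setminus(U_1\cup\dots\cup U_l)$. Choose a ball $\Sigma\subset K$ around $0$, of radius $C$, such that $\chi$ vanishes outside $\Sigma^n\times G(n,d)$. The function $\pi_!(\chi\,\psi_{U'}(\lambda\,\cdot))$, where $\psi_{U'}=f_!(\11_{U'}\omega)$, is bounded by $M_\pi\sup|\chi|\sup|\omega|$ almost everywhere. Since $\lambda^{-1}f=(g/\lambda)w$, it vanishes outside the compact set
\[
\Sigma\cdot\pi w\bigl(\{y\in U';\ |g(y)|\leq C|\lambda|\}\bigr).
\]
As $\lambda\to0$ these sets decrease to $\Sigma\cdot\pi w(E(K)\setminus(V_1\cup\dots\cup V_l))$. As $l\to\infty$ the latter sets decrease to $\Sigma\cdot\pi w(Z(K))$. This last set is null, because $\Sigma\times Z(K)$ is a countable union of manifolds of dimension $\leq d-1$. So the upper limit, as $\lambda\to0$, of the $L^1$ norm of the contribution of $U'$ tends to $0$ as $l\to\infty$. Together with Lemma \ref{one}, this proves (a).

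For (c) we return to the original $\psi$, adding up the functions $m$ of the components. Let $\pi$ be a coordinate projection. By (a), for each of the countably many balls $B$, the function $\pi_!(\11_Bm)$ is an $L^1$ limit of functions with values in $\NN$. So almost everywhere it takes its values in $\NN$. By (\ref{mplus}), almost every fibre of $\pi$ contains only finitely many points with $m\neq0$, and each of them can be isolated by a ball $B$. Hence the set $\{m\notin\NN\}$ has null coordinate projections, and it is null. \qed

\subsection{End of the proof of Theorem \ref{mt}}
Let $(X,\varphi)$ be unramified. By \ref{red}, Proposition \ref{core} applies with $\psi=\varphi$. Decompose a test function $\chi$ into pieces, each supported where $J_\pi=1$ for some coordinate projection $\pi$. Integrating (a) and using (\ref{proj}), we get
\begin{equation}\label{varifold}
\int\chi\,\varphi(\lambda\,\cdot)\,d\mu_d\longrightarrow\int\chi m\,d\mu_d\qquad(\lambda\to0\text{ in }\Lambda_0).
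\end{equation}
In particular $\nu_\lambda\to m\mu_d$, with $\Lambda_0\in\cD$.

Now let $(X,\varphi)$ be any admissible pair. By Proposition \ref{unfold}, the pair $(X',\varphi')=(\rho_Q^{-1}(X),\varphi\circ\rho_Q)$ is unramified for some $Q$, with $Q=1$ if $p=0$. Let $D$, $\Lambda_0'$ and $m'$ be its dimension, group and multiplicity, and put $d=D/Q$. By (\ref{rho}), $\rho_Q$ carries the $D$-dimensional Hausdorff measure $\mu'_D$ of the norm $\|\cdot\|$ to $\mu_d$. So $0<\mu_d(X)<\infty$. By (\ref{norm}), and (\ref{varifold}) for the test functions $\11_B(z)c(T)$, we have $\varphi'(\kappa\,\cdot)\mu'_D\to m'\mu'_D$ as $\kappa\to0$ in $\Lambda'_0$. Applying $\rho_Q$ gives
\[
\varphi(\kappa^Q\,\cdot)\,\mu_d\longrightarrow(m'\circ\rho_Q^{-1})\,\mu_d .
\]
Take $m=m'\circ\rho_Q^{-1}$ and $\Lambda_0=\{\kappa^Q;\ \kappa\in\Lambda_0'\}$. This group is closed and contains $P_N$ for $N=Q\,[K^\times:\Lambda_0']$.

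By \ref{cones}, $m\mu_d$ is carried by $C_0^{\Lambda_0}(X)$. After a change of $m$ on a null set, this and Proposition \ref{core}\,(c) give (1). Assertions (2) and (3) follow from Lemma \ref{resc}, and again \ref{cones} for the support of $\tau^\Lambda$. If $\Lambda_0\in\cD$, the group $\Lambda/(\Lambda\cap\Lambda_0)$ is finite, which gives (4). \qed

\subsection{Proof of Theorem \ref{formula}}
Take $x=0$, and follow the proof of Proposition \ref{core} with $Y=X$, $f$ the inclusion and $\omega=1$. The normalizations of the $Y_j$ are charts of $\widetilde X$, and the inverse images of the open and closed sets $Y_j^\flat$ partition $\widetilde X(K)$. The function $g$ is an equation of the exceptional divisor, and $w$ represents $\gamma$. Here $\Lambda_1=K^\times$, so $\Lambda_0$ is the intersection of the $P_{N_i}$ with $N_i\neq0$ in $K$. This proves the last assertion.

Let $V\subset E_i(K)$ be one of the sets of \ref{charts} lying above $Y_j^\flat$, and let $N=N_i$. If $N=0$ in $K$, then $m_V=0$ and $|N|=0$. Otherwise $\omega_\infty=1$ and $F_0(v,\sigma)=\sigma^Nu(v)\,w(v)$, with $u$ a unit of constant order. Since $w_j=1$ and $|w|=1$,
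\[
J_{F_0}=|N|\,|\sigma|^{-1}\,|F_0|^d\,J_{w},
\]
where $J_w$ is the Jacobian of $w_{|V}$ in dimension $d-1$, equal to $1$ if $d=1$. The condition $q^{-N}<|F_0|\leq1$ holds for exactly one value of $\ord\sigma$. So (\ref{cone}) with $e=N$ and (\ref{area}) give
\[
\Theta_d(m_V)(0)=\frac{|N|}{N}\cdot\frac{1-q^{-1}}{1-q^{-d}}\int_VJ_w\,d\mu_{d-1}.
\]
The sets $V\subset E_i(K)$ under consideration cover $E_i(K)$ up to a subspace of dimension $\leq d-2$. By the area formula in dimension $d-1$, the integrals $\int_VJ_w\,d\mu_{d-1}$ add up to $\vol(E_i)$. The functions $m_V$ are nonnegative and invariant under the same group $\Lambda_0$, so by (\ref{cone}) their densities add up to $\Theta_d(m)(0)$. By Lemma \ref{resc} this is $\Theta_d(X(K))(0)$. \qed

\section{A local Crofton formula}

\subsection{Projections of germs}\label{germs}
Let $(X,\varphi)$ be unramified of dimension $d\geq1$. Take $x=0$ as origin, and put $C=C_0^{K^\times}(X)$. Give $G(n,n-d)$ its $\GL_n(R)$-invariant probability measure $dV$. For $V\in G(n,n-d)$, let $\pi_V:K^n\to K^d$ be a linear map with kernel $V$ which sends $R^n$ onto $R^d$.

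For almost all $V$ one has $V\cap C\subset\{0\}$. This is trivial if $n=d$. If $n>d$, then by (\ref{small}) the other subspaces $V$ lie in the image of countably many manifolds of dimension at most
\[
(d-1)+d(n-d-1)<d(n-d)=\dim G(n,n-d).
\]
If $V\cap C\subset\{0\}$, compactness gives $c>0$ and $r_0$ such that
\begin{equation}\label{trans}
|\pi_Vz|\geq c\,|z|\quad\text{for all }z\in C\cup(X\cap B(0,r_0)).
\end{equation}
The function $\pi_{V!}(\11_{B(0,r)}\varphi)$ is defined almost everywhere, and by (\ref{trans}) its germ at $0$ does not depend on $r\geq r_0$. As in \cite{CCL}, we denote this germ by $\pi_{V!,x}(\varphi)$.

\subsection{The formula}

\begin{theorem}\label{lcc}
Let $K$ have any characteristic, let $(X,\varphi)$ be unramified of dimension $d\geq1$, and let $x\in K^n$. For almost all $V$ the germ $\pi_{V!,x}(\varphi)$ has a local density, and
\[
\Theta_d(\varphi)(x)=\int_{G(n,n-d)}\Theta_d\bigl(\pi_{V!,x}(\varphi)\bigr)(0)\,dV .
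\]
\end{theorem}

\begin{proof}
Let $\Lambda_0$ and $m$ be given by Proposition \ref{core}, and let $V$ satisfy (\ref{trans}). Given a ball $B'\subset K^d$, there is a ball $B\subset K^n$ such that, on $B'$ and for small $\lambda$,
\[
\pi_{V!,x}(\varphi)(\lambda\,\cdot)=\pi_{V!}\bigl(\11_B\,\varphi(\lambda\,\cdot)\bigr)
\quad\text{and}\quad\pi_{V!}m=\pi_{V!}(\11_Bm).
\]
By Proposition \ref{core}\,(a) and Lemma \ref{resc}, the germ $\pi_{V!,x}(\varphi)$ therefore has a density, equal to $\Theta_d(\pi_{V!}m)(0)$.

It remains to average over $V$, which we do by the invariance argument of \cite[Lemma 6.2.2]{CCL}. Choose $a\in\Lambda_0$ of order $e>0$. The measure $m(\xi)|\pi_V\xi|^{-d}J_{\pi_V}(T_\xi)\,d\mu_d(\xi)$ is invariant under multiplication by $a$. Both $\{q^{-e}<|\pi_V\xi|\leq1\}$ and $\Delta=\{q^{-e}<|\xi|\leq1\}$ cut out fundamental domains for $a^\ZZ$ on $C\setminus\{0\}$. So (\ref{cone}) and (\ref{proj}) give
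\begin{equation}\label{last}
\Theta_d(\pi_{V!}m)(0)=\frac1{e(1-q^{-d})}\int_\Delta m(\xi)\,|\pi_V\xi|^{-d}J_{\pi_V}(T_\xi)\,d\mu_d(\xi).
\end{equation}
For $T\in G(n,d)$ and $0\neq\xi\in T$, put
\[
k(\xi,T)=\int\frac{|\xi|^d}{|\pi_V\xi|^d}\,J_{\pi_V}(T)\,dV\in[0,\infty].
\]
This depends only on the flag $K\xi\subset T$. The group $\GL_n(R)$ acts transitively on such flags and preserves $dV$, so $k$ is a constant. Applying (\ref{last}) to $m=\11_T$ and integrating over $V$ shows that $k=1$. By Proposition \ref{core}\,(b), we may now integrate (\ref{last}) over $V$ for our function $m$. Fubini's theorem and (\ref{cone}) yield
\[
\int\Theta_d(\pi_{V!}m)(0)\,dV=\Theta_d(m)(0),
\]
and the right hand side is $\Theta_d(\varphi)(x)$ by Theorem \ref{mt}.
\end{proof}

\end{document}
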